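\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Gaussian-corrected multilevel Monte Carlo method for SDEs with non-globally Lipschitz coefficients and non-smooth payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For stochastic differential equations (SDEs) with non-commutative noise and superlinear coefficients, Pang and Wang showed that antithetic multilevel Monte Carlo (MLMC) reaches accuracy $\epsilon$ at cost $\cO(\epsilon^{-2})$ without L\'evy areas. Their theorem requires a twice differentiable payoff and a global monotonicity condition. We remove both restrictions. We keep their modified Milstein schemes, add one Gaussian vector at the final time, and couple consecutive levels explicitly. The coupling costs $\cO(h^{-1})$ and has $L^p$ error $\cO(h)$, without any nondegeneracy of the noise. This gives variance $\cO(h^2)$ and cost $\cO(\epsilon^{-2})$ for every Lipschitz payoff, as soon as the solution and its derivative flow have enough moments. The cost $\cO(\epsilon^{-2})$ also holds for every Lipschitz payoff under the original hypotheses of Pang and Wang. We further obtain the sharp cost exponent of the method for all H\"older payoffs, and cost $\cO(\epsilon^{-2})$ for digital payoffs. Examples show that the antithetic estimator does not have this cost for all Lipschitz payoffs, and that the condition on the flow cannot be omitted.
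\end{abstract}

\section{Introduction}
We study the computation of $\E[\phi(X_T)]$, where $X$ solves the It\^o equation
\begin{equation}\label{sde}
\mathrm dX_t=\mu(X_t)\dd t+\sum_{j=1}^m\sigma_j(X_t)\dd W^j_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion for a filtration $(\mathcal F_t)$, and $X_0$ is $\mathcal F_0$-measurable. The vector fields $\mu,\sigma_j:\R^d\to\R^d$ may grow polynomially. The fields $\sigma_j$ need not commute, and the noise may be degenerate.

For Lipschitz coefficients and payoffs, the MLMC method of Giles \cite{G08} with the Euler scheme has root-mean-square error $\epsilon$ at cost $\cO(\epsilon^{-2}\log^2\epsilon)$. The Milstein scheme removes the logarithm \cite{G08b}. In general, however, it involves L\'evy areas, which are hard to sample when $m>2$; see \cite{GL,Wik}. Brownian increments alone cannot give strong order above $1/2$ \cite{CC}. Giles and Szpruch \cite{GS} avoided this obstacle by an antithetic estimator. Its level variance is $\cO(h^2)$ for smooth payoffs, and almost $\cO(h^{3/2})$ for piecewise smooth Lipschitz payoffs if $X_T$ does not concentrate near the kinks. Later developments include antithetic schemes of higher weak order \cite{IJMB} and path branching for digital payoffs of elliptic equations \cite{GH}.

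With superlinear coefficients the multilevel Euler method can diverge \cite{HJK}. Pang and Wang \cite{PW} introduced a family of modified Milstein (MM) schemes without L\'evy areas, which includes tamed and projected schemes. Their main theorem gives the antithetic estimator the cost $\cO(\epsilon^{-2})$, assuming global monotonicity and bounded first and second derivatives of $\phi$. Can the same cost be reached for every Lipschitz payoff, and without monotonicity?

For the antithetic estimator the answer is no (Proposition~\ref{prop:anti}). We show that it is yes for a different estimator built on the same schemes. To the final value $Y_N$ of the scheme we add
\[
\Sigma_N^{1/2}\xi,\qquad \xi\sim N(0,I_d),
\]
where the $d\times d$ matrix $\Sigma_N$ is computed recursively along the path. Given the coarse increments, the leading part of the difference between a fine and a coarse path is exactly Gaussian. It can therefore be absorbed into the coarse correction without changing the law of the coarse output. What is left of the coarse covariance nearly equals the fine covariance. The square root is only $1/2$-H\"older near singular matrices, but Lemma~\ref{lem:cov} shows that nothing is lost here, however degenerate the noise is.

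Several ingredients come from earlier work. Gaussian substitutes for L\'evy areas appear in Wiktorsson \cite{Wik} and Davie \cite{DKMT}, and our one-step covariance is the one in \cite{DKMT}. That discretization errors are asymptotically conditionally Gaussian is classical \cite{JP}. Dereich \cite{Der} used a Gaussian correction for small jumps in MLMC. The idea of passing order $1/2$ by changing the coupling is developed in \cite{CMT,DKMT,Dav,FL}, for coefficients with bounded derivatives. In particular, Davie \cite{Dav} has a Fourier-based scheme of Wasserstein order one that needs no nondegeneracy, and Flint and Lyons \cite{FL} obtain pathwise orders close to one. These are bounds on distances between laws, whereas MLMC needs a coupling of consecutive levels that can be sampled cheaply. Davie's exact coupling for nondegenerate equations has been used for this purpose in \cite{Aln}. Without monotonicity, strong rates have been derived from exponential integrability \cite{HJ} and from moments of derivative flows \cite{HHJM}. We know of no earlier order-one multilevel coupling of linear cost for general non-commutative, degenerate equations, even with globally Lipschitz coefficients.

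Our contributions are as follows.
\begin{itemize}
\item We construct such a coupling. Every Lipschitz payoff then has level variance $\cO(h^2)$ and cost $\cO(\epsilon^{-2})$. Monotonicity is replaced by moment bounds on the exact solution and its derivative flow (Theorem~\ref{thm:main}(a)).
\item Under the hypotheses of \cite{PW}, with no further moment condition, the cost is $\cO(\epsilon^{-2})$ for every Lipschitz payoff (Theorem~\ref{thm:main}(b)).
\item Under the moment bounds, the same cost holds for H\"older exponents above $1/2$ and, with adaptive refinement, for digital payoffs (Theorem~\ref{thm:digital}). The threshold $1/2$ is sharp for the method.
\end{itemize}

Section~2 recalls the known results, and Section~3 defines the method and states the theorems. Section~4 treats stability and strong convergence, and Section~5 contains the variance analysis. Section~6 gives examples and counterexamples. Technical lemmas are proved in the appendices.

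\section{MLMC and the modified Milstein scheme revisited}
We write $|\cdot|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The $p$-Wasserstein distance between the laws of two random vectors is $\mathcal W_p$. Square roots of matrices are the positive semidefinite ones, and $A^+$ is the pseudo-inverse of $A$. The Jacobians of the coefficients are $\mu'$ and $\sigma_j'$. We put $\sigma=(\sigma_1,\dots,\sigma_m)$ and $g_{ij}=\sigma_j'\sigma_i$. Constants $C,c>0$ may change from line to line and never depend on the step size. The dimensions are fixed. Evaluating a coefficient, a Jacobian or the payoff has bounded cost, as do drawing a normal variable and performing an operation on $d\times d$ matrices.

Let $h_\ell=2^{-\ell}T$. Given random variables $\Delta P_\ell$, the MLMC estimator is
\[
\sum_{\ell=0}^L N_\ell^{-1}\sum_{i=1}^{N_\ell}\Delta P_\ell^{(i)},
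\]
where all samples are independent.

\begin{theorem}[{\cite{G08}, \cite[Theorem 1]{G15}}]\label{thm:giles}
Suppose that sampling $\Delta P_\ell$ has expected cost at most $Ch_\ell^{-1}$, and that
\[
\Big|\sum_{j\le\ell}\E[\Delta P_j]-\E[\phi(X_T)]\Big|\le Ch_\ell^{a},\qquad \Var[\Delta P_\ell]\le Ch_\ell^\beta,
\]
with $\beta>0$ and $a\ge\frac12\min\{\beta,1\}$. For $\epsilon<e^{-1}$ one can choose $L$ and $N_\ell$ so that the mean-square error is below $\epsilon^2$ and the expected cost satisfies
\[
\mathcal C(\epsilon)\le C\begin{cases}\epsilon^{-2},&\beta>1,\\ \epsilon^{-2}\log^2\epsilon,&\beta=1,\\ \epsilon^{-2-(1-\beta)/a},&\beta<1.\end{cases}
\]
\end{theorem}

Let $h=T/N$, $t_n=nh$ and $\Delta W_n=W_{t_{n+1}}-W_{t_n}$. The MM scheme of \cite{PW} is $Y_0=X_0$ and
\begin{equation}\label{mm}
\begin{aligned}
Y_{n+1}={}&\mathscr P_h(Y_n)+\mu_h(\mathscr P_h(Y_n))h+\sigma_h(\mathscr P_h(Y_n))\Delta W_n\\
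&+\tfrac12\sum_{i,j}g_{ij,h}(\mathscr P_h(Y_n))(\Delta W_n^i\Delta W_n^j-h\one_{i=j}),
\end{aligned}
\end{equation}
where $\mathscr P_h,\mu_h,\sigma_h,g_{ij,h}$ are measurable modifications of the identity, $\mu$, $\sigma$ and $g_{ij}$. The setting of \cite{PW} is the following.

\begin{assumption}[Monotone setting]\label{as:PW}
There are $\gamma,\mathbf a\ge1$, $\alpha_1,\alpha_2,\alpha_3\ge0$, $p_1>1$ and $p_0\ge\max\{2\bar\gamma,\alpha_3\}$, where $\bar\gamma=\max\{2\gamma-1,\alpha_1,\alpha_2,\mathbf a\}$, such that:
\begin{enumerate}
\item[(1)] $\E|X_0|^{2p_0}<\infty$ and $2\langle x,\mu(x)\rangle+(2p_0-1)\|\sigma(x)\|_F^2\le C(1+|x|^2)$. The same inequality holds for $(\mu_h,\sigma_h)$.
\item[(2)] $2\langle x-y,\mu(x)-\mu(y)\rangle+(2p_1-1)\|\sigma(x)-\sigma(y)\|_F^2\le C|x-y|^2$.
\item[(3)] $\mu\in C^1$, $\sigma_j\in C^2$, and
\begin{align*}
|\mu'(x)-\mu'(y)|+|g_{ij}'(x)-g_{ij}'(y)|&\le C(1+|x|+|y|)^{\gamma-2}|x-y|,\\
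|\sigma_j'(x)-\sigma_j'(y)|^2&\le C(1+|x|+|y|)^{\gamma-3}|x-y|^2.
\end{align*}
\item[(4)] $\mathscr P_h$ is $1$-Lipschitz, $\mathscr P_h(0)=0$, $\|\sigma_h\|_F\le\|\sigma\|_F$, and
\[
|\mu_h(\mathscr P_h(x))|+|g_{ij,h}(\mathscr P_h(x))|\le Ch^{-1/2}(1+|x|),\qquad |x-\mathscr P_h(x)|\le Ch^2(1+|x|^{\mathbf a}).
\]
The norms of $\mu-\mu_h$, $\sigma-\sigma_h$ and $g_{ij}-g_{ij,h}$ at $x$ are at most $Ch(1+|x|^{\alpha_r})$ with $r=1,2,3$, respectively.
\end{enumerate}
\end{assumption}

We have written the condition on $x-\mathscr P_h(x)$ pointwise; \cite{PW} uses it in integrated form. The assumption implies $|g_{ij}(x)|\le C(1+|x|)^\gamma$ and $\E|X_T|^{2p_0}<\infty$.

\begin{theorem}[{\cite[Theorems 4.1 and 4.6]{PW}}]\label{thm:PW}
Under Assumption~\ref{as:PW}, $\sup_{N,n}\|Y_n\|_{2p}<\infty$ for $1\le p<p_0$. If $1\le p<p_1$ and $p\le p_0/\bar\gamma$, then $\max_n\|Y_n-X_{t_n}\|_{2p}\le Ch^{1/2}$.
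\end{theorem}

Let $(Y^f_j)_{j\le2N}$ be the scheme with step $h/2$ and increments $\delta W_j$, so that $\Delta W_n=\delta W_{2n}+\delta W_{2n+1}$. Let $Y^a$ be obtained by exchanging $\delta W_{2n}$ and $\delta W_{2n+1}$ for all $n$. For $N=2^{\ell-1}$, the antithetic difference is
\begin{equation}\label{anti}
\Delta P_\ell^{\rm anti}=\tfrac12\big(\phi(Y^f_{2N})+\phi(Y^a_{2N})\big)-\phi(Y_N).
\end{equation}
Theorem 3.1 of \cite{PW} asserts $\Var[\Delta P^{\rm anti}_\ell]\le Ch_\ell^2$ and $\mathcal C(\epsilon)\le C\epsilon^{-2}$ when $\phi$ has bounded first and second derivatives. Its hypotheses contain Assumption~\ref{as:PW}, with a lower bound on $p_0$ at least as large as the one above.

\section{Gaussian-corrected MLMC in a non-monotone setting}
\subsection{Settings and the corrected scheme}
Fix $\kappa\ge1$. The first two assumptions below follow from Assumption~\ref{as:PW} for a suitable $\kappa$.

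\begin{assumption}[Polynomial growth]\label{as:reg}
The fields $\mu,\sigma_j$ are $C^1$, and
\[
|\mu'(x)-\mu'(y)|+\sum_j|\sigma_j'(x)-\sigma_j'(y)|\le C(1+|x|+|y|)^\kappa|x-y|.
\]
\end{assumption}

\begin{assumption}[Consistency]\label{as:cons}
We have $|x-\mathscr P_h(x)|\le Ch^2(1+|x|)^\kappa$ and
\[
|\mu(x)-\mu_h(x)|+|\sigma(x)-\sigma_h(x)|+|g_{ij}(x)-g_{ij,h}(x)|\le Ch(1+|x|)^\kappa.
\]
\end{assumption}

The derivative flow is the matrix solution of
\[
\mathrm d\Phi_{s,t}=\mu'(X_t)\Phi_{s,t}\dd t+\sum_j\sigma_j'(X_t)\Phi_{s,t}\dd W_t^j,\qquad\Phi_{s,s}=I.
\]

\begin{assumption}[Moments of order $q$]\label{as:mom}
Equation \eqref{sde} has a solution on $[0,T]$, and
\[
\E\sup_{t\le T}|X_t|^q+\sup_{s\le t\le T}\E|\Phi_{s,t}|^q<\infty.
\]
\end{assumption}

This last assumption concerns only the exact equation. Section~6 gives a criterion for it.

Put $b_{ij}=g_{ij}-g_{ji}$. Let $b(x)$ be the $d\times m^2$ matrix with columns $b_{ij}(x)$. For $w\in\R^m$, let $B(x,w)$ be the $d\times m$ matrix whose $i$-th column is $\sum_jb_{ij}(x)w^j$. Define
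\[
Q(x,w)=B(x,w)B(x,w)^T,\qquad S_h(x,w)=\frac h{12}Q(x,w)+\frac{h^2}{24}b(x)b(x)^T.
\]
The matrix $S_h(x,w)$ is the covariance of the omitted L\'evy area term given the increment $w$, although we shall not use this fact. Let $\theta_h$ be the indicator of the set $\{|\mu'|+\sum_j|\sigma_j'|^2\le h^{-1/2}\}$. Along the scheme \eqref{mm} compute
\begin{align}
J_n&=I+\theta_h(Y_n)\Big(\mu'(Y_n)h+\sum_j\sigma_j'(Y_n)\Delta W_n^j\Big),\label{J}\\
\Sigma_{n+1}&=J_n\Sigma_nJ_n^T+S_h(Y_n,\Delta W_n),\qquad\Sigma_0=0.\label{Sigma}
\end{align}
Let $\xi\sim N(0,I_d)$ be independent of $\cH=\sigma(X_0,W)$, and let $\pi_N$ be the projection onto the closed ball of radius $N$. The corrected output is
\[
\bar Y_h=Y_N+\Sigma_N^{1/2}\xi,\qquad\hat Y_h=\pi_N(\bar Y_h).
\]
The final projection is what allows us to assume no moment bound for the scheme.

\subsection{The multilevel coupling and main results}
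Let $J^f_j$ and $\Sigma^f_j$ be given by \eqref{J}--\eqref{Sigma} for the fine path, with step $h/2$. Set $Z_n=\delta W_{2n}-\delta W_{2n+1}$. Along the coarse path compute
\begin{align*}
U_{n+1}&=J_nU_n+\tfrac14B(Y_n,\Delta W_n)Z_n,&U_0&=0,\\
\Gamma_{n+1}&=J_n\Gamma_nJ_n^T+\frac h{48}Q(Y_n,\Delta W_n)+\frac{h^2}{24}b(Y_n)b(Y_n)^T,&\Gamma_0&=0.
\end{align*}
Using the same $\xi$ in both lines, define
\begin{equation}\label{coupling}
\begin{aligned}
\bar Y^f&=Y^f_{2N}+(\Sigma^f_{2N})^{1/2}\xi,&\qquad\hat Y^f&=\pi_{2N}(\bar Y^f),\\
\bar Y^c&=Y_N+U_N+\Gamma_N^{1/2}\xi,&\hat Y^c&=\pi_N(\bar Y^c).
\end{aligned}
\end{equation}
This pair is computed in one forward pass at cost $\cO(N)$. Clearly $\hat Y^f=\hat Y_{h/2}$.

The coarse output also has the right law. Let $\cG=\sigma(X_0,\Delta W_0,\dots,\Delta W_{N-1})$. The $Z_n$ are independent $N(0,hI_m)$ vectors, independent of $\cG$. Since $\frac1{16}+\frac1{48}=\frac1{12}$,
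\begin{equation}\label{law}
U_N+\Gamma_N^{1/2}\xi\sim N(0,\Sigma_N)\quad\text{conditionally on }\cG.
\end{equation}
Hence $\hat Y^c$ has exactly the law of $\hat Y_h$. We use the level differences
\[
\Delta P_0=\phi(\hat Y_{h_0}),\qquad\Delta P_\ell=\phi(\hat Y^f)-\phi(\hat Y^c)\quad\text{with }N=2^{\ell-1},
\]
for which $\sum_{j\le\ell}\E[\Delta P_j]=\E[\phi(\hat Y_{h_\ell})]$. We consider payoffs such that, for some $\alpha\in(0,1]$ and $\rho\ge0$,
\begin{equation}\label{holder}
|\phi(x)-\phi(y)|\le C(1+|x|+|y|)^\rho|x-y|^\alpha.
\end{equation}

\begin{theorem}[Complexity of the corrected MLMC-MM method]\label{thm:main}
Let Assumptions~\ref{as:reg} and~\ref{as:cons} hold.
\begin{enumerate}
\item[(a)] For every $p\ge2$ there is $q=q(p,\kappa)$ such that Assumption~\ref{as:mom} with this $q$ implies
\begin{equation}\label{orderone}
\|\hat Y^f-\hat Y^c\|_p\le Ch,\qquad\mathcal W_p(\hat Y_h,X_T)\le Ch.
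\end{equation}
If this assumption holds for $p=4\max\{1,\rho\}$ and $\phi$ satisfies \eqref{holder}, then
\[
|\E[\phi(\hat Y_{h_\ell})]-\E[\phi(X_T)]|\le Ch_\ell^\alpha,\qquad\Var[\Delta P_\ell]\le Ch_\ell^{2\alpha},
\]
and
\[
\mathcal C(\epsilon)\le C\begin{cases}\epsilon^{-2},&\alpha>1/2,\\ \epsilon^{-2}\log^2\epsilon,&\alpha=1/2,\\ \epsilon^{-1/\alpha},&\alpha<1/2.\end{cases}
\]
\item[(b)] Under Assumption~\ref{as:PW} alone there is $\beta>1$ such that, for every Lipschitz $\phi$,
\[
\Var[\Delta P_\ell]\le Ch_\ell^\beta,\qquad\mathcal C(\epsilon)\le C\epsilon^{-2}.
\]
\item[(c)] In (b) one can take $\beta=2$ if $p_1>2$ and $p_0$ is large enough in terms of $p_1$ and $\kappa$.
\end{enumerate}
\end{theorem}

Part (b) covers the whole parameter range of \cite[Theorem 3.1]{PW}, but we do not claim $\beta=2$ in all of that range. The variance bound of \cite{PW} is stated for $p_1>1$. Its proof, however, uses $\E|Y^f_{2N}-Y^a_{2N}|^4\le Ch^2$, which \cite[Lemma 5.3]{PW} supplies for $p_1>2$, the range of part (c).

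A sample of the corrected scheme can also be refined after it has been drawn. This lets us use adaptive refinement near a discontinuity, an idea from \cite{EHM,HST}.

\begin{theorem}[Digital payoffs]\label{thm:digital}
Let $\phi=\psi\one_{\mathcal K}$, where $\mathcal K$ is a Borel set and $\psi$ satisfies \eqref{holder} with $\alpha=1$. Suppose that $\operatorname{dist}(\cdot,\partial\mathcal K)$ can be evaluated at bounded cost, and that for some $\nu\in(1/2,1]$,
\[
\PP\big(\operatorname{dist}(X_T,\partial\mathcal K)\le r\big)\le Cr^\nu,\qquad r>0.
\]
Let Assumptions~\ref{as:reg}--\ref{as:mom} hold with $q$ large enough in terms of $\kappa,\rho,\nu$. Then the adaptive estimator of Section~\ref{sec:digital} has mean-square error below $\epsilon^2$ at expected cost $\cO(\epsilon^{-2})$.
\end{theorem}

\section{Stability and strong convergence of the MM scheme}
In Sections 4 and 5 and the appendices, Assumptions~\ref{as:reg} and~\ref{as:cons} hold and $X$ exists on $[0,T]$. The letter $k$ denotes an exponent that may increase from line to line but \emph{depends only on $\kappa$}. Constants $C$ may depend on the moment order $p$, but not on the localization radius $R$. The lemmas of this section are proved in Appendix~A.

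Let $\E_n$ be conditional expectation given the information at time $t_n$. If $r_n$ is measurable at time $t_{n+1}$ and $\eta_n\ge0$ at time $t_n$, we write $r_n=\cR(\eta_n)$ when
\[
|\E_nr_n|\le Ch\eta_n,\qquad(\E_n|r_n|^p)^{1/p}\le C_ph^{1/2}\eta_n\quad\text{for all }p\ge2.
\]
Such a relation holds \emph{on} an event known at time $t_n$ if it holds after multiplying $r_n$ by its indicator. Burkholder's inequality for the centred parts, and the Cauchy--Schwarz inequality for the means, give
\begin{equation}\label{sum}
\Big\|\sum_{i=j}^{n-1}r_i\Big\|_p^2\le Ch\sum_{i=j}^{n-1}\|\eta_i\|_p^2,\qquad p\ge2.
\end{equation}
Introduce the unmodified maps
\begin{align*}
\Psi_h(x,w)&=x+\mu(x)h+\sigma(x)w+\tfrac12\sum_{i,j}g_{ij}(x)(w^iw^j-h\one_{i=j}),\\
\mathcal J_h(x,w)&=I+\mu'(x)h+\sum_j\sigma_j'(x)w^j.
\end{align*}
The functions $\mu,\sigma,g_{ij}$ have local Lipschitz constants of polynomial growth, and $1-\theta_h(x)\le Ch^{1/2}(1+|x|)^k$. Together with Assumption~\ref{as:cons}, this gives
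\begin{equation}\label{onestep}
\begin{aligned}
Y_{n+1}&=\Psi_h(Y_n,\Delta W_n)+\cR\big(h(1+|Y_n|)^k\big),\\
J_n&=\mathcal J_h(Y_n,\Delta W_n)+\cR\big(h^{1/2}(1+|Y_n|)^k\big).
\end{aligned}
\end{equation}
For $j\le n$ write $F_{j,n}=J_{n-1}\cdots J_j$, with $F_{n,n}=I$.

We represent the correction by an auxiliary process. The block matrix
\[
K_h(x,w)=\big(\sqrt{h/12}\,B(x,w),\ h\,b(x)/\sqrt{24}\big)
\]
satisfies $K_hK_h^T=S_h$. Let $\zeta_n$ be independent standard normal vectors in $\R^{m+m^2}$, independent of everything else, with $\zeta_n$ revealed at time $t_{n+1}$. Put
\begin{equation}\label{V}
V_{n+1}=J_nV_n+K_h(Y_n,\Delta W_n)\zeta_n,\qquad V_0=0.
\end{equation}
Given $\cH$, the vector $V_N$ has the same law as $\Sigma_N^{1/2}\xi$. The last term of \eqref{V} is $\cR(h^{1/2}|b(Y_n)|)$.

We localize by means of
\[
\Lambda_t=\max\Big\{\sup_{s\le t}|X_s|,\ \sup_{r\le s\le t}|\Phi_{r,s}|\Big\}\ge1,\qquad\Lambda=\Lambda_T.
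\]

\begin{lemma}\label{lem:tail}
Assumption~\ref{as:mom} with $q>0$ implies $\PP(\Lambda\ge R)\le CR^{-\bar q}$ for $R\ge1$, where $\bar q=q^2/(3q+k)$.
\end{lemma}

The next lemma replaces the usual Gronwall argument. The point is that the dependence on $M$ is polynomial.

\begin{lemma}[Linear stability]\label{lem:stab}
Let $M\ge1$, and let $G_0\supset G_1\supset\cdots$ be adapted events. Suppose that $v_0=0$ and that, on $G_n$,
\[
v_{n+1}=A_nv_n+\cR(\eta_n),\qquad A_n=I+\cR(M).
\]
Put $A_n^*=\max_{j\le n}|A_{n-1}\cdots A_j|\ge1$. Then, for $p\ge2$ and $1\le n\le N$,
\[
\|\one_{G_{n-1}}v_n/A_n^*\|_p\le CM^2\max_{j<n}\|\one_{G_j}\eta_j\|_p.
\]
\end{lemma}

\begin{lemma}[Localized strong convergence]\label{lem:good}
There is $k_0=k_0(\kappa)$ with the following property. If $R\ge1$ and $R^{k_0}h\le1$, there are decreasing adapted events $G_0,\dots,G_N\in\cH$ such that, for every $p\ge2$:
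\begin{enumerate}
\item[(i)] on $G_n$ we have $|Y_n|\le R+1$ and $\max_{j\le n}|F_{j,n}|\le R+1$;
\item[(ii)] $\|\one_{G_n}(Y_n-X_{t_n})\|_p+\|\one_{G_n}V_n\|_p\le CR^kh^{1/2}$;
\item[(iii)] $\PP(\{\Lambda\le R\}\setminus G_N)\le Ch^p$.
\end{enumerate}
\end{lemma}

In the monotone setting there is also a stability estimate without localization. Put
\[
\Theta=\max_{n<N}\|F_{n+1,N}\,b(Y_n)\|_F.
\]

\begin{lemma}\label{lem:mono}
Let Assumption~\ref{as:PW} hold.
\begin{enumerate}
\item[(i)] Assumption~\ref{as:mom} holds with $q=1$.
\item[(ii)] If $2<s<2p_1$, $v_0=0$ and $v_{n+1}=J_nv_n+\cR(\eta_n)$, then $\max_n\|v_n\|_s\le C\max_n\|\eta_n\|_s$.
\item[(iii)] If $p_0$ is large enough in terms of $p_1$ and $\kappa$, then $\|\Theta\|_2\le C$.
\end{enumerate}
\end{lemma}

\section{Variance analysis for the corrected estimator}
The main estimate of this section needs no moment assumption.

\begin{theorem}\label{thm:local}
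For all $p\ge2$, $R\ge1$ and $N\ge1$,
\begin{align*}
\big\|(|\bar Y^f-\bar Y^c|\wedge1)\one_{\{\Lambda\le R\}}\big\|_p&\le CR^kh,\\
\big\|(|\bar Y^f-X_T|\wedge1)\one_{\{\Lambda\le R\}}\big\|_p&\le CR^kh^{1/2}.
\end{align*}
\end{theorem}

\subsection{The coupling error}
Let $e_n=Y^f_{2n}-Y_n$. Let $V^f$ be the process \eqref{V} on the fine grid, driven by $\zeta_0,\dots,\zeta_{2N-1}$. We compare it with a process that has the fine noise but follows the coarse path:
\[
\widetilde V_{n+1}=J_n\widetilde V_n+K_{h/2}(Y_n,\delta W_{2n})\zeta_{2n}+K_{h/2}(Y_n,\delta W_{2n+1})\zeta_{2n+1},\qquad\widetilde V_0=0.
\]
Let $\widetilde\Sigma$ be the covariance of $\widetilde V_N$ given $\cH$. The next lemma, proved in Appendix~B, expresses two fine steps as one coarse step.

\begin{lemma}\label{lem:two}
Both $v_n=e_n-U_n$ and $v_n=V^f_{2n}-\widetilde V_n$ satisfy $v_0=0$ and $v_{n+1}=J_nv_n+\cR(\eta_n)$, where
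\[
\eta_n=(1+|Y_n|+|Y^f_{2n}|)^k\big(h+|e_n|^2+|V^f_{2n}|^2\big).
\]
\end{lemma}

We need two matrix inequalities. The first is due to Araki and Yamagami \cite{AY}.

\begin{lemma}\label{lem:matrix}
(i) For matrices $M_1,M_2$ of the same size,
\[
\|(M_1M_1^T)^{1/2}-(M_2M_2^T)^{1/2}\|_F\le\sqrt2\,\|M_1-M_2\|_F.
\]
(ii) If $\Gamma,\Sigma$ are positive semidefinite and $\ker\Gamma\subset\ker\Sigma$, then
\[
\|\Sigma^{1/2}-\Gamma^{1/2}\|_F\le\|(\Gamma^+)^{1/2}(\Sigma-\Gamma)\|_F.
\]
\end{lemma}

\begin{proof}
For symmetric $A_1,A_2$ with orthonormal eigenpairs $(\lambda_i,u_i)$ and $(\nu_j,v_j)$,
\[
\|f(A_1)-f(A_2)\|_F^2=\sum_{i,j}(f(\lambda_i)-f(\nu_j))^2\langle u_i,v_j\rangle^2.
\]
For (i), take the $1$-Lipschitz function $f(t)=|t|$ and $A_r=\left(\begin{smallmatrix}0&M_r\\M_r^T&0\end{smallmatrix}\right)$, and keep the upper left block. For (ii), take $f(t)=\sqrt t$, $A_1=\Gamma$ and $A_2=\Sigma$. Terms with $\lambda_i=0$ vanish, because then $\Sigma u_i=0$. Every other term is at most
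\[
\lambda_i^{-1}(\lambda_i-\nu_j)^2\langle u_i,v_j\rangle^2=\langle u_i,(\Gamma^+)^{1/2}(\Sigma-\Gamma)v_j\rangle^2.\qedhere
\]
\end{proof}

The following estimate is the reason no nondegeneracy is needed.

\begin{lemma}\label{lem:cov}
For $p\ge2$,
\[
\E\big[\|\widetilde\Sigma^{1/2}-\Gamma_N^{1/2}\|_F^p\,\big|\,\cG\big]^{1/p}\le Ch\Theta,
\]
where $C$ depends only on $p,d,m$.
\end{lemma}

\begin{proof}
Put $c_n=F_{n+1,N}b(Y_n)$ and $H=(\Gamma_N^+)^{1/2}$. Both are $\cG$-measurable. Since $Q$ is quadratic in its second argument,
\[
Q(x,\delta W_{2n})+Q(x,\delta W_{2n+1})=\tfrac12Q(x,\Delta W_n)+\tfrac12Q(x,Z_n).
\]
Hence
\[
S_{h/2}(x,\delta W_{2n})+S_{h/2}(x,\delta W_{2n+1})=\frac h{48}\big(Q(x,\Delta W_n)+Q(x,Z_n)\big)+\frac{h^2}{48}b(x)b(x)^T.
\]
Comparing with the recursion for $\Gamma_n$, we obtain
\[
\widetilde\Sigma-\Gamma_N=\frac h{48}\sum_{n<N}D_n,\qquad D_n=F_{n+1,N}Q(Y_n,Z_n)F_{n+1,N}^T-hc_nc_n^T.
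\]
Given $\cG$, the $D_n$ are independent and centred, and
\[
\|HD_n\|_F\le\|Hc_n\|_F\,\Theta\,(|Z_n|^2+h).
\]
We also have $\Gamma_N\ge\frac{h^2}{24}\sum_nc_nc_n^T$ as quadratic forms. This has two consequences. First, if $\Gamma_Nu=0$, then $c_n^Tu=0$ for all $n$, and so $\widetilde\Sigma u=0$. Second,
\[
\sum_n\|Hc_n\|_F^2\le24h^{-2}\operatorname{tr}(H\Gamma_NH)\le24dh^{-2}.
\]
By Lemma~\ref{lem:matrix}(ii) and Burkholder's inequality given $\cG$, the quantity to be estimated is at most $Ch^2\Theta(\sum_n\|Hc_n\|_F^2)^{1/2}\le Ch\Theta$.
\end{proof}

Write $V^f_{2N}=M_1\zeta$ and $\widetilde V_N=M_2\zeta$, where $\zeta=(\zeta_0,\dots,\zeta_{2N-1})$ and $M_1,M_2$ are $\cH$-measurable. Then
\[
M_1M_1^T=\Sigma^f_{2N},\qquad M_2M_2^T=\widetilde\Sigma,\qquad\|M_1-M_2\|_F^2=\E\big[|V^f_{2N}-\widetilde V_N|^2\,\big|\,\cH\big].
\]
By \eqref{coupling},
\[
\bar Y^f-\bar Y^c=(e_N-U_N)+\big((\Sigma^f_{2N})^{1/2}-\widetilde\Sigma^{1/2}\big)\xi+\big(\widetilde\Sigma^{1/2}-\Gamma_N^{1/2}\big)\xi.
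\]
Let $E\in\cH$ and $E'\in\cG$ with $E\subset E'$. Lemmas~\ref{lem:matrix}(i) and~\ref{lem:cov}, the independence of $\xi$, and Jensen's inequality give, for $p\ge2$,
\begin{equation}\label{three}
\|\one_E(\bar Y^f-\bar Y^c)\|_p\le\|\one_E(e_N-U_N)\|_p+C\|\one_E(V^f_{2N}-\widetilde V_N)\|_p+Ch\|\one_{E'}\Theta\|_p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Both claims are trivial if $R^{k_0}h>1$. Otherwise, let $G_n$ and $G^f_j$ be the events of Lemma~\ref{lem:good} for the two grids, and put $\Omega_n=G_n\cap G^f_{2n}$. Parts (i) and (ii) of that lemma, with exponent $2p$, show that the $\eta_n$ of Lemma~\ref{lem:two} satisfy $\|\one_{\Omega_n}\eta_n\|_p\le CR^kh$.

On $\Omega_n$ we have $J_n=I+\cR(R^k)$, and on $\Omega_N$ all $|F_{j,N}|$ are at most $R+1$. So Lemma~\ref{lem:stab} bounds the first two terms on the right of \eqref{three}, with $E=\Omega_N$, by $CR^kh$. For the third term we can take $E'=\{\Theta\le CR^k\}$. Moreover,
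\[
\|\one_{\Omega_N}(\bar Y^f-X_T)\|_p\le\|\one_{\Omega_N}(Y^f_{2N}-X_T)\|_p+\|\one_{\Omega_N}V^f_{2N}\|_p\le CR^kh^{1/2}.
\]
Finally, the event $\{\Lambda\le R\}\setminus\Omega_N$ has probability at most $Ch^p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $\mathcal D=\bar Y^f-\bar Y^c$, and let $k$ be as in Theorem~\ref{thm:local}. Outside the event
\[
\mathcal B=\{|\mathcal D|\ge1\}\cup\{|\bar Y^f-X_T|\ge1\}\cup\{|X_T|+2>N\}
\]
the projections in \eqref{coupling} have no effect.

\medskip\noindent\textbf{Part (a).}
Choose $q\ge2p$ so large that $\bar q>8pk$ in Lemma~\ref{lem:tail}. By Theorem~\ref{thm:local} and H\"older's inequality,
\[
\||\mathcal D|\wedge1\|_{4p}\le\sum_{j\ge0}\big\|(|\mathcal D|\wedge1)\one_{\{\Lambda\le2^{j+1}\}}\big\|_{8p}\,\PP(\Lambda\ge2^j)^{1/(8p)}\le Ch.
\]
In the same way, $\||\bar Y^f-X_T|\wedge1\|_{4p}\le Ch^{1/2}$. Markov's inequality now gives $\PP(\mathcal B)\le Ch^{2p}$. Since $|\hat Y^f-\hat Y^c|\le3N$,
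\[
\|\hat Y^f-\hat Y^c\|_p\le Ch+3N\,\PP(\mathcal B)^{1/p}\le Ch.
\]
Likewise, $\|\hat Y^f-X_T\|_p\le Ch^{1/2}+\|(2N+|X_T|)\one_{\mathcal B}\|_p\to0$ as $h\to0$. By \eqref{law},
\[
\mathcal W_p(\hat Y_h,X_T)\le\sum_{j\ge0}\mathcal W_p(\hat Y_{2^{-j}h},\hat Y_{2^{-j-1}h})\le Ch.
\]
This proves \eqref{orderone}, and shows that $\hat Y_h$ is bounded in $L^p$. For $p=4\max\{1,\rho\}$ and random vectors $\chi_1,\chi_2$ bounded in $L^p$, \eqref{holder} gives $\|\phi(\chi_1)-\phi(\chi_2)\|_2\le C\|\chi_1-\chi_2\|_p^\alpha$. The bias and variance bounds follow. Apply Theorem~\ref{thm:giles} with $a=\alpha$ and $\beta=2\alpha$.

\medskip\noindent\textbf{Part (b).}
Fix $2<r<\min\{2p_1,8/3\}$. Since $p_0\ge2\bar\gamma\ge2\gamma$, Theorem~\ref{thm:PW} gives $\|Y_N-X_T\|_r\le Ch^{1/2}$ and $\|b(Y_n)\|_r\le C$. Lemma~\ref{lem:mono}(ii), applied to \eqref{V}, gives $\|V_N\|_r\le Ch^{1/2}$. The same holds on the fine grid. The map $\pi_N$ is $1$-Lipschitz, $|\pi_N(x)-x|\le N^{-1/2}|x|^{3/2}$, and $X_T\in L^4$. Together with \eqref{law}, these facts yield
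\begin{equation}\label{half}
\|\hat Y^f-X_T\|_r+\|\hat Y^c-X_T\|_r\le Ch^{1/2}.
\end{equation}
By Lemmas~\ref{lem:mono}(i) and~\ref{lem:tail}, $\PP(\Lambda>R)\le CR^{-\bar q}$ for some $\bar q>0$. For $h<1$, use Theorem~\ref{thm:local} with $R=h^{-1/(8k)}$ and Markov's inequality. This gives
\[
\PP\big(\mathcal B\cup\{|\mathcal D|>h^{3/4}\}\big)\le Ch^\delta
\]
for some $\delta>0$. By \eqref{half} and H\"older's inequality,
\[
\E|\hat Y^f-\hat Y^c|^2\le h^{3/2}+Ch^{1+\delta(1-2/r)}.
\]
Thus the variance has an order $\beta>1$. By \eqref{half} the bias is at most $Ch^{1/2}$, and Theorem~\ref{thm:giles} applies.

\medskip\noindent\textbf{Part (c).}
Fix $4<r<2p_1$ and $2<s<r/2$. For large $p_0$, Theorem~\ref{thm:PW} and Lemma~\ref{lem:mono}(ii) give $\|e_n\|_r+\|V^f_{2n}\|_r\le Ch^{1/2}$. H\"older's inequality then gives $\|\eta_n\|_s\le Ch$ in Lemma~\ref{lem:two}. Use Lemma~\ref{lem:mono}(ii) and (iii) in \eqref{three}, with $E=E'=\Omega$ and $p=2$, to obtain $\|\mathcal D\|_2\le Ch$. Finally,
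\[
|\hat Y^f-\hat Y^c|\le|\mathcal D|+|\pi_{2N}(\bar Y^c)-\pi_N(\bar Y^c)|\le|\mathcal D|+N^{-1}|\bar Y^c|^2,
\]
and $\|\bar Y^c\|_4\le\|Y_N\|_4+\|V_N\|_4\le C$.\qed

\subsection{Proof of Theorem~\ref{thm:digital}}\label{sec:digital}
We first show how to refine a sample. In \eqref{coupling} we have $\bar Y^c-Y_N=M\omega$, where
\[
\omega=(h^{-1/2}Z_0,\dots,h^{-1/2}Z_{N-1},\xi)
\]
is standard normal and independent of $\cG$. The matrix $M$ is $\cG$-measurable and satisfies $MM^T=\Sigma_N$. It is computed at cost $\cO(N)$ from the products $F_{n,N}$.

Given $X_0$, the coarse increments and $\bar Y_h$, draw an independent standard normal vector $\omega'$ and set
\[
\omega=\omega'+M^T\Sigma_N^+(\bar Y_h-Y_N-M\omega').
\]
Let $\Pi$ be the orthogonal projection $M^T\Sigma_N^+M$. Given $\cG$, this $\omega$ is centred Gaussian with covariance $(I-\Pi)+\Pi=I$. Also $M\omega=\bar Y_h-Y_N$ almost surely. Use $\omega$ to form the fine increments and $\bar Y_{h/2}$. Then $(\bar Y_h,\bar Y_{h/2})$ has the law of $(\bar Y^c,\bar Y^f)$, jointly with $X_0$ and the increments, and the step can be repeated.

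We obtain a sequence $\hat Y^{(j)}$, where $\hat Y^{(j)}$ has the law of $\hat Y_{h_j}$, and reaching level $j$ costs $\cO(2^j)$. By \eqref{orderone} the sequence converges in $L^p$ to a limit $\hat Y^{(\infty)}$ with the law of $X_T$, and
\begin{equation}\label{chain}
\Big\|\sup_{j\ge\ell}|\hat Y^{(j)}-\hat Y^{(\infty)}|\Big\|_p\le Ch_\ell.
\end{equation}
Choose $\vartheta<1$ with $\nu\vartheta>1/2$, and take $p\ge2/(1-\vartheta)$. Define
\[
\tau_\ell=2\ell\wedge\inf\{j\ge\ell:\operatorname{dist}(\hat Y^{(j)},\partial\mathcal K)>h_j^\vartheta\},\qquad P_\ell=\phi(\hat Y^{(\tau_\ell)}).
\]
The adaptive estimator uses $\Delta P_\ell=P_\ell-P_{\ell-1}$, computed from one sequence, with $P_{-1}=0$.

By \eqref{chain}, $\PP(|\hat Y^{(j)}-\hat Y^{(\infty)}|>h_j^\vartheta)\le Ch_j^2$. Hence $\PP(\operatorname{dist}(\hat Y^{(j)},\partial\mathcal K)\le h_j^\vartheta)\le Ch_j^{\nu\vartheta}$. The expected cost of $\Delta P_\ell$ is therefore at most
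\[
C2^\ell+C\sum_{j=\ell}^{2\ell-1}2^{j(1-\nu\vartheta)}\le C2^\ell.
\]
Outside an event of probability at most $Ch_\ell^2$, we have $|\hat Y^{(j)}-\hat Y^{(\infty)}|\le h_j^\vartheta$ for all $j\ge\ell$. If then $\one_{\mathcal K}$ differs at $\hat Y^{(\tau_\ell)}$ and $\hat Y^{(\infty)}$, the segment between them meets $\partial\mathcal K$. This forces $\tau_\ell=2\ell$ and $\operatorname{dist}(\hat Y^{(\infty)},\partial\mathcal K)\le h_{2\ell}^\vartheta$. So the two indicators differ with probability at most $Ch_\ell^{2\nu\vartheta}$.

Fix $1<\beta<2\nu\vartheta$. For $p$ large, H\"older's inequality and \eqref{chain} give $\E|P_\ell-\phi(\hat Y^{(\infty)})|^2\le Ch_\ell^\beta$. Theorem~\ref{thm:giles} applies with $a=\beta/2$.\qed

\section{Examples}
In Examples 2--4 we take $T=1$ and leave the coefficients in \eqref{mm} unmodified, with $\mathscr P_h$ the identity.

\medskip\noindent\textbf{Example 1: Equations without global monotonicity.}
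Suppose that, for some $q\ge1$ and a continuous function $\lambda\ge0$,
\[
2\langle v,\mu'(x)v\rangle+(2q-1)\sum_j|\sigma_j'(x)v|^2\le\lambda(x)|v|^2,\qquad\E\exp\Big(q\int_0^T\lambda(X_t)\dd t\Big)<\infty.
\]
This is a condition of the type used in \cite{HJ}, here imposed only along the exact solution. By It\^o's formula, $|\Phi_{s,t}v|^{2q}\exp(-q\int_s^t\lambda(X_r)\dd r)$ is a supermartingale. The Cauchy--Schwarz inequality then gives $\sup_{s\le t}\E|\Phi_{s,t}|^q<\infty$.

For instance, take the Lorenz drift
\[
\mu(x)=\big(a_1(x_2-x_1),\ a_2x_1-x_2-x_1x_3,\ x_1x_2-a_3x_3\big),
\]
a deterministic $X_0$, and any bounded $\sigma_j$ with bounded first and second derivatives. Global monotonicity fails. However, $\langle x,\mu(x)\rangle\le C|x|^2$, so $\sup_t|X_t|$ has all moments, and $\exp(e^{-Ct}(1+|X_t|^2))$ is a supermartingale for large $C$. We can take $\lambda(x)=C_q(1+|x|)$. Thus Assumption~\ref{as:mom} holds for every $q$.

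\medskip\noindent\textbf{Example 2: The antithetic estimator with a Lipschitz payoff.}
The Clark--Cameron equation $\mathrm dX^1=\mathrm dW^1$, $\mathrm dX^2=X^1\dd W^2$, $X_0=0$, satisfies all hypotheses of \cite{PW}.

\begin{proposition}\label{prop:anti}
For this equation there is a Lipschitz payoff with the following property. For any choice of $L$ and $N_\ell$ giving mean-square error at most $\epsilon^2$, the cost of the antithetic estimator \eqref{anti} satisfies $\epsilon^2\mathcal C(\epsilon)\to\infty$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
The classical Riesz products $\prod_{j=1}^n(1+\mathrm ij^{-1}\cos(4^jx))$ are uniformly bounded and converge in $L^2(0,2\pi)$. The imaginary part $f$ of the limit is bounded and even. Its Fourier coefficients satisfy $\hat f(0)=0$ and $\hat f(4^j)=1/(2j)$. Put
\[
\varphi(x)=\int_0^xf(u)\dd u,\qquad\phi(x_1,x_2)=\varphi(x_2)+\sqrt{1+x_2^2}.
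\]
The function $\varphi$ is odd, periodic and Lipschitz. The second components of $Y_N$, $Y^f_{2N}$ and $Y^a_{2N}$ are $y$, $y+u$ and $y-u$, where
\[
y=\tfrac12\sum_n(W^1_{t_n}+W^1_{t_{n+1}})\Delta W_n^2,\qquad u=\tfrac14\sum_n(Z_n^1\Delta W_n^2-Z_n^2\Delta W_n^1).
\]
Given $\cG$, the variable $u$ is centred Gaussian with variance $s^2=\frac h{16}\sum_n|\Delta W_n|^2$, and $\|s-\sqrt{h/8}\|_2\le Ch$. The square-root part of $\phi$ contributes at most $u^2$ to \eqref{anti}. Hence
\[
\big\|\E[\Delta P_\ell^{\rm anti}\mid\cG]-\psi_h(y)\big\|_2\le Ch,\qquad\psi_h(x)=\E\big[\varphi(x+\sqrt{h/8}\,\xi^1)\big]-\varphi(x).
\]
Given $W^1$, the variable $y$ is centred Gaussian, with a variance tending to $\int_0^1(W_t^1)^2\dd t>0$. So for small $h$ the density of $y$ is bounded below on $[0,2\pi]$, uniformly in $h$. By Bessel's inequality, for every integer $n\ne0$,
\[
\Var[\psi_h(y)]^{1/2}\ge c|\hat\psi_h(n)|=c(1-e^{-hn^2/16})|\hat f(n)|/|n|.
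\]
Take $h=16^{-j}$ and $n=4^j$, so that $\ell=4j+1$. Then $(\Var[\Delta P_\ell^{\rm anti}]/h)^{1/2}\ge c/j-C4^{-j}$. Consequently
\[
\sum_\ell\big(\Var[\Delta P_\ell^{\rm anti}]/h_\ell\big)^{1/2}=\infty.
\]
By symmetry, $\varphi$ contributes no bias. By Jensen's inequality, $\E\sqrt{1+y^2}$ increases strictly with the level towards its exact value. So the bias is nonzero at every level, and $L\to\infty$ as $\epsilon\to0$. The variance of the estimator is at most $\epsilon^2$, so the Cauchy--Schwarz inequality gives
\[
\epsilon^2\mathcal C(\epsilon)\ge c\Big(\sum_{1\le\ell\le L}\big(\Var[\Delta P_\ell^{\rm anti}]/h_\ell\big)^{1/2}\Big)^2\to\infty.\qedhere
\]
\end{proof}

\noindent\textbf{Example 3: Sharpness of the exponents.}
Take $\mathrm dX=X\dd t$, with $X_0$ uniform on $\{0,1\}$, and $\phi(x)=|x-e|^\alpha$. For $N\ge3$,
\[
\hat Y_h=(1+h)^NX_0=e\big(1-h/2+\cO(h^2)\big)X_0.
\]
The bias has exact order $h^\alpha$, and the level variance has exact order $h^{2\alpha}$. One sample on the finest level therefore costs at least $c\epsilon^{-1/\alpha}$. Level zero has positive variance and costs at least $c\epsilon^{-2}$. So the powers of $h$ and $\epsilon$ in Theorem~\ref{thm:main}(a) cannot be improved for this method.

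\medskip\noindent\textbf{Example 4: The flow condition cannot be omitted.}
We use the error amplification mechanism of \cite{HHJ}. Take $\sigma=0$ and
\[
\dot z=0,\qquad\dot u=u,\qquad\dot v=2v,\qquad\dot x=\sin(u^2-v)+z\sin x,
\]
with $u_0=v_0=1$, $x_0=0$ and $\PP(z>r)=e^{-\sqrt r}$ for $r\ge0$. Assumptions~\ref{as:reg} and~\ref{as:cons} hold. The drift grows linearly, the solution has all moments, and $x\equiv0$.

The scheme is Euler's method, and $nh^2\le u_n^2-v_n\le Ch$. For small $h$, therefore, $\sin(u_n^2-v_n)\ge0$ and $x_2\ge h^3/2$. If $hz\le1$, the map $x\mapsto x+hz\sin x$ is nondecreasing, and it is at least $(1+hz/2)x$ on $[0,1]$. By induction,
\[
x_n\ge\min\{1,(1+hz/2)^{n-2}h^3/2\},\qquad n\ge2.
\]
For large $N$ and $C\log N\le z\le N/4$, it follows that $x_N\ge1$ and that $\pi_N$ has no effect. For the payoff $|x|\wedge1$, the bias is thus at least $e^{-\sqrt{C\log N}}-e^{-\sqrt N/2}$. This decays more slowly than any power of $h$.

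\section{Conclusion and future research}
One Gaussian correction at the final time gives the MM schemes an order-one multilevel coupling of linear cost. The complexity $\cO(\epsilon^{-2})$ then needs no differentiability of the payoff, no nondegeneracy of the noise and no global monotonicity. The price is the evaluation of $\mu'$ and a few $d\times d$ matrix products per step.

We have not optimized the moment thresholds in Theorem~\ref{thm:main}(a) and (c), nor tested the method numerically. We do not know whether $\beta=2$ holds throughout the range of Assumption~\ref{as:PW}. The coupling concerns the final value only, so payoffs depending on the whole path, such as barrier options, remain to be treated.

\appendix
\section{Proofs of the lemmas in Section 4}
For $R\ge1$, multiply $\mu$ and $\sigma_j$ by a smooth cutoff that equals $1$ for $|x|\le R+1$ and $0$ for $|x|\ge R+2$, with derivatives bounded uniformly in $R$. The new coefficients and their Jacobians are bounded and Lipschitz, with constants $CR^{k_1}$ for some $k_1=k_1(\kappa)$. Let $\widetilde X$ and $\widetilde\Phi$ be the corresponding solution and derivative flow. They agree with $X$ and $\Phi$ as long as $|X|\le R$.

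\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Divide $[0,T]$ into $\lceil R^{2k_1}\rceil$ equal intervals $I_i$, with left endpoints $u_i$. The matrices $\widetilde\Phi_{u_i,t}$ and their inverses solve linear SDEs whose drift coefficients are at most $CR^{2k_1}$ and whose diffusion coefficients are at most $CR^{k_1}$. Their suprema over $I_i$ therefore have all moments bounded uniformly in $R$. For $s\le t$ with $s\in I_i$ and $t\in I_j$,
\[
\Phi_{s,t}=\Phi_{u_j,t}\Phi_{u_i,u_j}\Phi_{u_i,s}^{-1}.
\]
For $M\ge R$, a union bound gives
\[
\PP(\Lambda>M^3)\le\PP\Big(\sup_t|X_t|>R\Big)+CR^{4k_1}M^{-q}\le CR^{-q}+CR^{4k_1}M^{-q}.
\]
Choose $R=M^{q/(q+4k_1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Write $r_n=v_{n+1}-A_nv_n$. Outside $G_n$, replace $A_n,r_n,\eta_n$ by $I,0,0$. This changes neither $v_n$ nor $A_n^*$ on $G_{n-1}$, so we may assume that all $G_n=\Omega$. Fix $n$ and put $\eta=\max_{j<n}\|\eta_j\|_p$.

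Split the steps $0,\dots,n-1$ into consecutive blocks of $\lceil M^{-2}/h\rceil$ steps, the last one possibly shorter. There are at most $TM^2+1$ blocks. On a block starting at $a$, solve $w_{i+1}=A_iw_i+r_i$ with $w_a=0$. The increments are $\cR(M|w_i|+\eta_i)$, so \eqref{sum} gives
\[
\|w_i\|_p^2\le C\eta^2+CM^2h\sum_{j=a+1}^{i-1}\|w_j\|_p^2.
\]
The sum has at most $M^{-2}/h$ terms. Gronwall's inequality gives $\|w_i\|_p\le C\eta$, with $C$ independent of $M$.

By linearity, $v_n$ is the sum over the blocks of the final value of $w$, multiplied by a product $A_{n-1}\cdots A_j$. So $|v_n|/A_n^*$ is at most the sum of the norms of these final values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Take $k_0\ge2k_1$, and note that $h\le1$. Let $G_n$ be the event that $\Lambda_{t_n}\le R$ and
\[
|Y_i-X_{t_i}|\le h^{1/4},\qquad|F_{j,i}-\Phi_{t_j,t_i}|\le1\qquad\text{for all }j\le i\le n.
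\]
Then (i) holds. Put $A_n=\widetilde\Phi_{t_n,t_{n+1}}$. Since $R^{2k_1}h\le1$, the conditional $L^p$ norms of $\widetilde X_t-\widetilde X_{t_n}$ and $\widetilde\Phi_{t_n,t}-I$ are at most $CR^kh^{1/2}$ for $t\in[t_n,t_{n+1}]$. Freezing the integrands at $t_n$, we find that on $G_n$
\begin{align*}
\widetilde X_{t_{n+1}}&=X_{t_n}+\mu(X_{t_n})h+\sigma(X_{t_n})\Delta W_n+\cR(R^kh^{1/2}),\\
A_n&=\mathcal J_h(X_{t_n},\Delta W_n)+\cR(R^kh^{1/2})=I+\cR(R^k).
\end{align*}
Let $\varepsilon_n=Y_n-\widetilde X_{t_n}$. On $G_n$, the quadratic term of $\Psi_h(Y_n,\Delta W_n)$ is $\cR(R^kh^{1/2})$, and $|\varepsilon_n|^2\le h^{1/2}$. By \eqref{onestep} and Taylor's formula, on $G_n$,
\[
\varepsilon_{n+1}=A_n\varepsilon_n+\cR(R^kh^{1/2}),\qquad J_n-A_n=\cR(R^kh^{1/4}).
\]
Let $D_{j,n}=F_{j,n}-\widetilde\Phi_{t_j,t_n}$, so that $D_{j,j}=0$. For $n\ge j$, on $G_n$,
\[
D_{j,n+1}=A_nD_{j,n}+(J_n-A_n)F_{j,n}=A_nD_{j,n}+\cR(R^kh^{1/4}).
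\]
On $G_n'=G_{n-1}\cap\{\Lambda_{t_n}\le R\}$, the cutoff has no effect up to time $t_n$, and $A_n^*\le R$. Lemma~\ref{lem:stab} gives
\[
\|\one_{G_n'}\varepsilon_n\|_p\le CR^kh^{1/2},\qquad\|\one_{G_n'}D_{j,n}\|_p\le CR^kh^{1/4}.
\]
Since $G_n\subset G_n'$, the first bound in (ii) follows. The second follows from (i) and Lemma~\ref{lem:stab} applied to \eqref{V}.

Finally, $\{\Lambda\le R\}\setminus G_N\subset\bigcup_{n\ge1}(G_n'\setminus G_n)$. By Markov's inequality, this event has probability at most $CN^2(R^kh^{1/4})^{p'}$ for every $p'\ge2$. Here $k$ depends on neither $p'$ nor $k_0$. Take $k_0\ge8k$ and $p'=8(p+2)$ to obtain (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Letting $y\to x$ in the monotonicity condition gives
\begin{equation}\label{infmono}
2\langle v,\mu'(x)v\rangle+(2p_1-1)\sum_j|\sigma_j'(x)v|^2\le C|v|^2.
\end{equation}

(i) For large $C$, the processes $e^{-Ct}(1+|X_t|^2)$ and $e^{-Ct}|\Phi_{s,t}v|^2$ are nonnegative supermartingales. Hence $\PP(\sup_t|X_t|>R)\le CR^{-2}$ and $\E|\Phi_{s,t}|^2\le C$.

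(ii) Write $v=v_n$, $a=|v|$, $\eta=\eta_n$ and $\theta=\theta_h(Y_n)$, and evaluate all coefficients at $Y_n$. Put
\[
u^2=\theta\sum_j|\sigma_j'v|^2\le h^{-1/2}a^2,\qquad y=v_{n+1}-v.
\]
Then $y$ is the sum of $\theta\sum_j\sigma_j'v\,\Delta W_n^j$ and a term whose conditional $L^s$ norm is at most $Ch^{1/2}(a+\eta)$. Also $\E_n\langle v,y\rangle\le h\theta\langle v,\mu'v\rangle+Cha\eta$. Taylor's formula gives
\[
|v+y|^s\le a^s+sa^{s-2}\langle v,y\rangle+\tfrac{s(s-1)}2(a+|y|)^{s-2}|y|^2.
\]
For every $\delta>0$,
\begin{align*}
\E_n\big[(a+|y|)^{s-2}|y|^2\big]&\le(1+\delta)a^{s-2}\E_n|y|^2+C_\delta\E_n|y|^s\\
&\le\big((1+\delta)^2+C_\delta h^{(s-2)/4}\big)ha^{s-2}u^2+C_\delta h(a+\eta)^s.
\end{align*}
Choose $\delta$, and then $h_*$, so that the bracket is at most $(2p_1-1)/(s-1)$ for $h\le h_*$. Then \eqref{infmono} and Young's inequality give
\begin{equation}\label{monostep}
\E_n|v_{n+1}|^s\le(1+Ch)|v_n|^s+Ch\eta_n^s.
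\end{equation}
For $h>h_*$ the same bound holds because $u\le Ca$. Iterating proves (ii).

(iii) Fix $2<s<s'<2p_1$. By \eqref{monostep} with $\eta_n=0$, we have $\|F_{j,n}\|_{s'}\le C$, and for $j\le n$,
\[
\|F_{j,N}-F_{n,N}\|_s=\|F_{n,N}(F_{j,n}-I)\|_s\le C\|F_{j,n}-I\|_s.
\]
Now $F_{j,n}-I=\sum_{i=j}^{n-1}(J_i-I)F_{j,i}$, and the summands are $\cR((1+|Y_i|)^k|F_{j,i}|)$. For large $p_0$, \eqref{sum}, H\"older's inequality and Theorem~\ref{thm:PW} bound the last norm by $C(t_n-t_j)^{1/2}$. Kolmogorov's criterion, applied to the linear interpolation, gives $\|\max_n|F_{n,N}|\|_s\le C$.

Since $Y_{n+1}-Y_n=\cR((1+|Y_n|)^k)$, the same criterion bounds any prescribed moment of $\max_n|Y_n|$ once $p_0$ is large enough. H\"older's inequality gives $\|\Theta\|_2\le C$.
\end{proof}

\section{Proof of Lemma~\ref{lem:two}}
The first step follows the expansions in \cite{GS,PW}. Fix $n$ and write
\[
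y=Y_n,\quad x=Y^f_{2n},\quad x_1=Y^f_{2n+1},\quad e=x-y,\quad\delta_1=\delta W_{2n},\quad\delta_2=\delta W_{2n+1}.
\]
Let $w=1+|x|+|y|$. In this proof, $\cR_*(a)$ means $\cR(w^ka)$, and $O_*(a)$ denotes a variable whose conditional $L^p$ norms at time $t_n$ are at most $C_pw^ka$. A variable that is $O_*(h^{1/2}a)$ and has conditional mean zero is $\cR_*(a)$. By \eqref{onestep},
\[
x_1-x=\sigma(x)\delta_1+O_*(h),\qquad\E_n[x_1-x]=O_*(h).
\]
In particular, polynomial weights at $x_1$ are $O_*(1)$. By the tower property, the remainders in \eqref{onestep} for either fine step are $\cR_*(h)$ and $\cR_*(h^{1/2})$, respectively.

\medskip\noindent\textbf{Step I: the paths.}
Taylor's formula gives
\begin{align*}
\tfrac h2(\mu(x_1)-\mu(x))&=\tfrac h2\mu'(x)(x_1-x)+O_*(h^2)=\cR_*(h),\\
(\sigma_j(x_1)-\sigma_j(x))\delta_2^j&=\sum_ig_{ij}(x)\delta_1^i\delta_2^j+\cR_*(h),\\
(g_{ij}(x_1)-g_{ij}(x))(\delta_2^i\delta_2^j-\tfrac h2\one_{i=j})&=\cR_*(h).
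\end{align*}
In the last two lines, the remainders are $O_*(h^{3/2})$ and have mean zero given the first fine step. Moreover,
\[
\tfrac12\delta_1^i\delta_1^j+\tfrac12\delta_2^i\delta_2^j+\delta_1^i\delta_2^j=\tfrac12\Delta W_n^i\Delta W_n^j+\tfrac14(Z_n^i\Delta W_n^j-\Delta W_n^iZ_n^j).
\]
Adding the two fine steps, we obtain
\[
Y^f_{2n+2}=\Psi_h(x,\Delta W_n)+\tfrac14B(x,\Delta W_n)Z_n+\cR_*(h).
\]
Next,
\begin{align*}
\Psi_h(x,\Delta W_n)-\Psi_h(y,\Delta W_n)&=\mathcal J_h(y,\Delta W_n)e+\cR_*(|e|^2+h^{1/2}|e|),\\
(B(x,\Delta W_n)-B(y,\Delta W_n))Z_n&=\cR_*(h^{1/2}|e|).
\end{align*}
Using \eqref{onestep} on the coarse grid and $h^{1/2}|e|\le h+|e|^2$, we conclude that
\[
e_{n+1}=J_ne+\tfrac14B(y,\Delta W_n)Z_n+\cR_*(h+|e|^2).
\]
Subtracting the recursion for $U_n$ proves the first claim.

\medskip\noindent\textbf{Step II: the corrections.}
By \eqref{onestep} and Assumption~\ref{as:reg},
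\[
J^f_{2n}=\mathcal J_{h/2}(y,\delta_1)+\cR_*(h^{1/2}+|e|),\qquad J^f_{2n+1}=\mathcal J_{h/2}(y,\delta_2)+\cR_*(h^{1/2}+|e|).
\]
The product $(J^f_{2n+1}-I)(J^f_{2n}-I)$ is $O_*(h)$. Conditioning on the first fine step shows that its conditional mean is $O_*(h^{3/2})$. So it is $\cR_*(h^{1/2})$, and
\[
J^f_{2n+1}J^f_{2n}-J_n=\cR_*(h^{1/2}+|e|).
\]
For $v_n=V^f_{2n}-\widetilde V_n$ we have
\begin{align*}
v_{n+1}-J_nv_n={}&(J^f_{2n+1}J^f_{2n}-J_n)V^f_{2n}+\big(J^f_{2n+1}K_{h/2}(x,\delta_1)-K_{h/2}(y,\delta_1)\big)\zeta_{2n}\\
&+\big(K_{h/2}(x_1,\delta_2)-K_{h/2}(y,\delta_2)\big)\zeta_{2n+1}.
\end{align*}
The last two terms have conditional mean zero and are $O_*(h(h^{1/2}+|e|))$. The right-hand side is therefore $\cR_*\big((h^{1/2}+|e|)(h^{1/2}+|V^f_{2n}|)\big)$, which is $\cR(\eta_n)$.\qed

\end{document}
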